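\documentclass[12pt]{amsart}

\usepackage{mathrsfs,amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\chit}{\chi_{\mathrm{top}}}
\newcommand{\ad}{\mathrm{a}}
\newcommand{\bb}{\mathrm{b}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
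\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title[Bimeromorphic automorphisms of threefolds]{Bimeromorphic automorphism groups of compact complex threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify compact complex threefolds of positive algebraic dimension whose groups of bimeromorphic automorphisms are not Jordan. No K\"ahler assumption is made, but all of them turn out to be bimeromorphic to K\"ahler $\PP^1$-bundles. We also prove Jordan property for threefolds of algebraic dimension zero that are fibered over a surface or contain a non-ruled surface.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The group $\Bim(X)$ of bimeromorphic automorphisms of a compact complex manifold~$X$ can be huge, and yet its finite subgroups tend to resemble finite groups of matrices. By a classical theorem of C.\,Jordan, the groups $\GL_n(\CC)$ have the following property.

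\begin{definition}[{\cite[Definition~2.1]{Popov}}]
A group $\Gamma$ is \emph{Jordan} if, for some constant~$J$, each finite subgroup of $\Gamma$ has a normal abelian subgroup of index at most $J$.
\end{definition}

Yu.\,Zarhin \cite{Zarhin14} discovered that $\Bim(E\times\PP^1)$ is not Jordan when $E$ is an elliptic curve, and V.\,Popov \cite{Popov} showed that there are no other such projective surfaces up to birational equivalence. Yu.\,Prokhorov and C.\,Shramov removed the projectivity assumption.

\begin{theorem}[{\cite[Theorems~1.6 and~1.7]{PS-surfaces}}]\label{theorem:surfaces}
Let $S$ be a connected compact complex surface. The group $\Aut(S)$ is Jordan, and so is $\Bim(S)$ unless $S$ is bimeromorphic to $E\times\PP^1$ for an elliptic curve $E$. In all cases the finite subgroups of $\Bim(S)$ have a bounded number of generators.
\end{theorem}

They also settled the case of projective threefolds.

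\begin{theorem}[{\cite[Theorem~1.8]{PS-3folds}}]\label{theorem:projective}
For a projective threefold $X$, the group $\Bim(X)$ fails to be Jordan exactly when $X$ is birational to $E\times\PP^2$ with $E$ an elliptic curve, or to $S\times\PP^1$, where $S$ is an abelian surface, a bielliptic surface, or a surface of Kodaira dimension~$1$ whose Jacobian fibration is locally trivial in Zariski topology.
\end{theorem}

K\"ahler threefolds are understood as well. If such a threefold $X$ is not uniruled, then $\Bim(X)$ is Jordan by the work of Prokhorov and Shramov \cite{PS-nonuniruled} and A.\,Golota \cite{Golota}. If $X$ is uniruled and non-algebraic, and $\Bim(X)$ is not Jordan, then $X$ is bimeromorphic to the projectivization of a vector bundle on a torus of algebraic dimension~$1$, see \cite{PS-uniruled}. Examples of this kind are due to Zarhin \cite{Zarhin19}.

Much less is known without K\"ahler metrics. K.\,Loginov \cite{Loginov} proved Jordan property of $\Bim(X)$ when $\varkappa(X)\ge\dim X-2$. Certain conic bundles were treated in \cite{Shramov} and \cite{BZ}. B.\,Csik\'os, L.\,Pyber, and E.\,Szab\'o \cite{CPS22} showed that finite groups of homeomorphisms of a compact manifold have nilpotent subgroups of bounded index; this applies to $\Aut(X)$, but not to $\Bim(X)$. See \cite{LMZ} for a survey.

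In this paper we carry the classification of Theorem~\ref{theorem:surfaces} to dimension three without any K\"ahler assumption. Denote by $\ad(X)$ the algebraic dimension of $X$. We call a surface \emph{ruled} if it is bimeromorphic to the product of a curve and $\PP^1$. Our main result is the following.

\begin{theorem}\label{theorem:main}
Let $X$ be a connected compact complex threefold. Suppose that $\ad(X)>0$, or that $X$ has a dominant meromorphic map to a surface, or that $X$ contains a non-ruled irreducible surface. Then $\Bim(X)$ is not Jordan if and only if $X$ is bimeromorphic to
\begin{itemize}
\item[(i)] one of the projective threefolds listed in Theorem~\ref{theorem:projective}, or
\item[(ii)] $\PP(\OOO_T\oplus L)$, where $T$ is a two-dimensional complex torus with $\ad(T)=1$, and $L\in\Pic^0(T)$.
\end{itemize}
\end{theorem}

For K\"ahler threefolds this only makes the results quoted above more precise. The substance of the theorem lies in the non-K\"ahler case. Since the threefolds in (i) and (ii) are K\"ahler, we obtain the following.

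\begin{corollary}\label{corollary:main}
Let $X$ be a connected compact complex threefold carrying a non-constant meromorphic function. If $X$ is not bimeromorphic to a K\"ahler manifold, then $\Bim(X)$ is Jordan.
\end{corollary}

Three is the largest dimension in which this holds: the product of $E\times\PP^1$ and a Hopf manifold is a counterexample in every higher dimension. We expect that Theorem~\ref{theorem:main} holds for all compact complex threefolds, but we do not prove this. The case left open is that of threefolds that dominate neither a curve nor a surface and contain only ruled surfaces, if any. Remark~\ref{remark:Hopf} indicates why topology alone cannot settle it.

There is no minimal model program for non-K\"ahler threefolds, and families of curves on them need not be compact. For instance, a $(-1)$-curve may disappear in the limit in a smooth family of surfaces of class~VII, see \cite{DT}. Our strategy is to build the models we need from the scarcity of meromorphic functions, and from the group $\Bim(X)$ itself, which moves degenerate fibers to smooth ones. No classification of surfaces of class~VII with $\bb_2>0$ is used.

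The paper is organized as follows. In \S\ref{section:groups} and \S\ref{section:surfaces} we gather facts on finite group actions and on torus bundles over surfaces. Fibrations in rational and elliptic curves are studied in \S\ref{section:conic} and \S\ref{section:elliptic}. In \S\ref{section:a1} we construct a canonical model for the general fiber of the algebraic reduction when $\ad(X)=1$. The cases of a rational and an elliptic base occupy \S\ref{section:P1} and \S\ref{section:E}. In \S\ref{section:a0} we consider algebraic dimension zero and prove Theorem~\ref{theorem:main}.

\section{Finite group actions}\label{section:groups}

In this section we fix conventions and recall some general results.

Manifolds are connected unless stated otherwise. A quantity attached to a finite subgroup $G$ of a given group is \emph{bounded} if it has a bound independent of $G$. Jordan property amounts to the existence of abelian subgroups of bounded index, since one can pass to normal cores. Thus we may always replace $G$ by a subgroup of bounded index.

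\begin{lemma}[{cf.\ \cite[Lemma~2.5]{PS-surfaces}}]\label{lemma:kernel}
Let $N$ be a normal subgroup of bounded order in a finite group $G$. If $G/N$ has an abelian subgroup of bounded index with a bounded number of generators, then $G$ has an abelian subgroup of bounded index.
\end{lemma}
\begin{proof}
We may assume that $G/N$ is abelian with $r$ generators. Then $G$ is generated by $r+|N|$ elements, each having at most $|N|$ conjugates. So the center of $G$ has index at most $|N|^{r+|N|}$.
\end{proof}

For brevity, we call a closed manifold \emph{polycyclic} if it is aspherical and its fundamental group is virtually polycyclic. A fiber bundle with polycyclic base and fiber is polycyclic. The following is known, cf.\ \cite{Daura}.

\begin{theorem}\label{theorem:aspherical}
The homeomorphism group of a polycyclic manifold $M$ is Jordan.
\end{theorem}
\begin{proof}
The group $\operatorname{Out}(\pi_1(M))$ embeds into some $\GL_n(\ZZ)$ by \cite{Wehrfritz}, so its finite subgroups are bounded by Minkowski's theorem. By a theorem of Conner and Raymond, a finite group that acts faithfully on a closed aspherical manifold $M$ and maps trivially to $\operatorname{Out}(\pi_1(M))$ is abelian, see \cite[Chapter~3]{LR}.
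\end{proof}

For a closed manifold $M$, let $\beta(M)$ be the maximum of $\dim H^*(M,\mathbb{F}_p)$ over all primes~$p$.

\begin{theorem}\label{theorem:fixed}
Let a finite group $G$ act smoothly on a closed manifold $M$.
\begin{itemize}
\item[(i)] If $G$ is a $p$-group, then its fixed locus has at most $\beta(M)$ connected components, and the length of some orbit divides $\chit(M)$.
\item[(ii)] If $\chit(M)\neq0$, then $G$ has a subgroup that fixes a point and whose index is bounded in terms of $M$.
\end{itemize}
\end{theorem}
\begin{proof}
Assertion (i) follows from the Smith inequality \cite[Chapter~III]{Bredon} and from counting simplices of an equivariant triangulation. Assertion (ii) is a theorem of I.\,Mundet i Riera \cite{Mundet}.
\end{proof}

A \emph{fibration} is a proper surjective holomorphic map $f\colon X\to B$ with connected fibers. We write $X_V=f^{-1}(V)$ for $V\subset B$. We call $f$ \emph{equivariant} if $\Bim(X)$ permutes its general fibers, and thus maps to $\Bim(B)$. In this case, for a finite subgroup $G\subset\Bim(X)$, we always use the notation
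\[
1\longrightarrow N\longrightarrow G\longrightarrow \bar G\longrightarrow 1,\qquad \bar G\subset\Bim(B),
\]
and we write $\bar g$ for the image of $g$.

The following standard facts will be used freely. The first three are consequences of resolution of singularities and of indeterminacy; for the last one see \cite[\S4]{PS-surfaces}.
\begin{itemize}
\item A finite subgroup of $\Bim(X)$ acts biholomorphically on some smooth modification of~$X$, called its \emph{regularization}.
\item A compact surface contracted by a bimeromorphic map of smooth threefolds is ruled.
\item If the fibers of a proper map $Z\to B$ contain no rational curves, then every meromorphic map over $B$ from a manifold to $Z$ is holomorphic.
\item A finite group of automorphisms of a manifold acts faithfully on the tangent space at any fixed point.
\end{itemize}

\section{Surfaces}\label{section:surfaces}

In this section we study finite groups acting on torus bundles over surfaces. Our reference for surfaces is \cite{BHPV}; see also \cite[\S3, \S6]{PS-surfaces}.

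Let $S$ be a minimal non-ruled surface. Then $\Bim(S)=\Aut(S)$, the canonical class $K_S$ has non-negative degree on every curve, and $\chit(S)\ge0$. If $\chit(S)=0$, then $S$ is a torus, a bielliptic, Kodaira, or Inoue surface (these four types are polycyclic), a Hopf surface, or a surface with $\varkappa(S)=1$. In all these cases the universal cover of $S$ is a domain in $\CC^2$, so that $S$ has no rational curves. The curves on a Hopf surface are smooth, elliptic, and pairwise disjoint. Either there are one or two of them, or they are the reduced fibers of the algebraic reduction $S\to\PP^1$.

On a non-algebraic surface one has $L^2\le0$ for every line bundle $L$. Hence $L\cdot Z=0$ for every curve $Z$ with $Z^2=0$. Such a surface has finitely many rational curves, and finitely many curves altogether if its algebraic dimension is zero.

Let $A$ be a compact real torus, and let $P\to B$ be a principal $A$-bundle over a manifold. Its Chern class is an element $c(P)\in H^2(B,\pi_1(A))$. An \emph{action on the bundle $P$} means a faithful action that commutes with $A$. For example, a finite group acting faithfully and linearly on a line bundle acts on the associated circle bundle.

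\begin{lemma}\label{lemma:restriction}
Let a finite group $G$ act on the bundle $P$, and suppose that the induced group $\bar G$ of transformations of $B$ is abelian.
\begin{itemize}
\item[(i)] If $\bar G$ has a fixed point, then $G$ is abelian.
\item[(ii)] If $\bar G$ acts on an elliptic curve $Z$, and there is an equivariant map $Z\to B$, then $G$ has an abelian subgroup of index bounded in terms of $c(P)\cdot Z\in\pi_1(A)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $Z$ be the point or the curve, and let $P_Z$ be the pull-back of $P$. An element of $G$ acting trivially on $B$ is a map $B\to A$ of finite order, hence a constant. So $G$ embeds into the product of $\bar G$ and the image of $G$ in the diffeomorphism group of $P_Z$. In case (i) this image lies in $A$. In case (ii) the manifold $P_Z$ is polycyclic and is determined by $c(P)\cdot Z$, so Theorem~\ref{theorem:aspherical} applies.
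\end{proof}

\begin{lemma}\label{lemma:bundle}
Let $S$ be a minimal non-ruled surface. Let a finite group $G$ act on a principal $A$-bundle $P\to S$ so that $\bar G\subset\Aut(S)$. Then $G$ has an abelian subgroup of index bounded in terms of $S$ and $c(P)$. The bound depends only on $S$ in each of the following cases:
\begin{itemize}
\item[(i)] $\chit(S)\neq0$;
\item[(ii)] $P$ is the circle bundle of a holomorphic line bundle, and $S$ is a Hopf surface, a Kodaira surface, or a non-algebraic surface with $\varkappa(S)=1$.
\end{itemize}
\end{lemma}
\begin{proof}
By Theorem~\ref{theorem:surfaces} we may assume that $\bar G$ is abelian. If $\chit(S)\neq0$, apply Theorem~\ref{theorem:fixed}(ii) and Lemma~\ref{lemma:restriction}(i).

If $S$ is a Hopf surface, then a subgroup of bounded index in $\bar G$ preserves an elliptic curve~$Z$, because every finite subgroup of $\PGL_2(\CC)$ has an orbit of length at most $12$ on~$\PP^1$. One has $c(P)\cdot Z=0$ since $\bb_2(S)=0$. If $S$ is a Kodaira surface or $\varkappa(S)=1$, then $\Aut(S)$ acts on the base of the elliptic fibration through a finite group \cite[Proposition~1.2, Lemma~2.4]{PS-bounded}. So a subgroup of bounded index preserves a given smooth fiber $Z$, and $c(P)\cdot Z=0$ in case (ii). In all these cases Lemma~\ref{lemma:restriction}(ii) applies.

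The remaining surfaces are polycyclic. Then so is $P$, and we use Theorem~\ref{theorem:aspherical}.
\end{proof}

\section{Conic bundles}\label{section:conic}

In this section we consider fibrations in rational curves. The reduction to line bundles by means of two fixed sections follows \cite{Shramov} and \cite{PS-uniruled}, see also \cite{BZ}.

\begin{proposition}\label{proposition:conic}
Let $f\colon X\to S$ be a fibration of a compact complex threefold over a non-algebraic surface, with general fiber $\PP^1$. If $\Bim(X)$ is not Jordan, then $X$ is as in Theorem~\ref{theorem:main}\textup{(ii)}.
\end{proposition}
\begin{proof}
We may assume that $S$ is minimal. It has finitely many rational curves, so $f$ is equivariant. Let $G\subset\Bim(X)$ be finite. If $|N|\le60$, then $G$ has an abelian subgroup of bounded index by Theorem~\ref{theorem:surfaces} and Lemma~\ref{lemma:kernel}. So we consider only groups with $|N|>60$.

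For such a group, $N\subset\PGL_2(\CC)$ has a characteristic cyclic subgroup $N_0$ of index at most~$2$. It fixes two points on a general fiber and acts on the tangent lines there by two different characters. Hence its fixed locus on a regularization $f'\colon X'\to S$ has exactly two components $\Sigma_0$ and $\Sigma_\infty$ dominating $S$, and they are meromorphic sections. We may assume that $G$ preserves each of them. Let $L_G$ be the reflexive hull of $f'_*\OOO_{X'}(\Sigma_0-\Sigma_\infty)$. This is a $G$-linearized line bundle on $S$. Its local sections are coordinates on general fibers, so $X$ is $G$-equivariantly bimeromorphic to $\PP(\OOO_S\oplus L_G)$. In particular, $G$ acts faithfully on~$L_G$.

Fix one of these line bundles and call it $L$. Then for every $G$ there is a divisor $D$ with
\begin{equation}\label{eq:LG}
L_G\cong L^{\pm1}\otimes\OOO_S(D).
\end{equation}
Indeed, this is clear if the two pairs of meromorphic sections coincide. Otherwise each pair misses some meromorphic section of $f$, so both $L$ and $L_G$ have non-zero meromorphic sections.

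Since $\Bim(X)$ is not Jordan, cases (i) and (ii) of Lemma~\ref{lemma:bundle} are excluded. Thus $S$ is a torus or an Inoue surface. If $\ad(S)=0$, then $S$ has no curves, so $L_G\cong L^{\pm1}$, and Lemma~\ref{lemma:bundle} again gives a contradiction. Therefore $S$ is a torus with $\ad(S)=1$. It is an extension
\[
0\longrightarrow E_1\longrightarrow S\longrightarrow E_2\longrightarrow0
\]
of elliptic curves, and all curves on $S$ are translates of $E_1$. As $L\cdot E_1=0$, we get $L_G^2=L^2$ from \eqref{eq:LG}.

Translations form a subgroup of bounded index in $\bar G$. If $L^2\ne0$, then only $(L^2/2)^2$ translations preserve $L_G$. In this case $N_0$ has bounded index in $G$, a contradiction. So $L^2=0$. The Hermitian form of $L$ is then degenerate, and the tangent line of $E_1$ is isotropic for it, so this line lies in its kernel. Hence $L$ is the tensor product of some $L_0\in\Pic^0(S)$ and the pull-back of a line bundle on $E_2$. It follows that $X$ is bimeromorphic to $\PP(\OOO_S\oplus L_0)$.
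\end{proof}

\section{Elliptic fibrations}\label{section:elliptic}

In this section we prove the following.

\begin{proposition}\label{proposition:elliptic}
Let $X$ be a compact complex threefold with $\ad(X)\le2$, and let $f\colon X\to B$ be an equivariant fibration whose general fiber is an elliptic curve. If $\Bim(X)$ is not Jordan, then $X$ is as in Theorem~\ref{theorem:main}\textup{(ii)}.
\end{proposition}

We call $f$ \emph{generically principal} if over a dense Zariski open subset of $B$ it is a principal bundle under a fixed elliptic curve $F=\CC/\Lambda$.

\begin{lemma}\label{lemma:principal}
Suppose that $f$ is generically principal. After replacing $B$ by a smooth modification, there exist a holomorphic principal $F$-bundle $P\to B$, an integer $m>0$, and a meromorphic map $X\dashrightarrow P$ over $B$ which on general fibers is the quotient by the $m$-torsion subgroup $F[m]$.
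\end{lemma}
\begin{proof}
By flattening \cite{Hironaka}, we may assume that $B$ is smooth and all fibers are curves, at the cost of making $X$ singular. Given $b\in B$, choose a germ of a holomorphic function on $X$ with an isolated zero on $X_b$. Its zero set gives a closed analytic subset $M\subset X_W$ that is finite, of some degree $d$, over a small ball $W\ni b$. Over a dense Zariski open subset of $W$ put
\[
u(x)=\sum_{y\in M\cap X_{f(x)}}(x-y)\in F.
\]
Then $u(x+a)=u(x)+da$ for $a\in F$.

We claim that $u$ is meromorphic on $X_W$. After a finite base change and a resolution, $M$ splits into meromorphic sections. So it suffices to consider the map $v(x)=x-\Sigma(f(x))$ for one such section $\Sigma$. Since the base $W$ is still Stein, the coherent sheaf $f_*\OOO(2\Sigma)$ has a section $\xi$ that is not constant on general fibers. On them $\xi=\alpha\,\wp(v)+\gamma$, where $\wp$ is the Weierstrass function of $F$, and $\alpha$ and $\gamma$ are functions on the base. Let $e_1,e_2,e_3$ be the finite critical values of $\wp$. The closures of the graphs of $\alpha e_i+\gamma$ are components of the branch locus of $(f,\xi)\colon X_W\dashrightarrow W\times\PP^1$. Hence $\alpha$ and $\gamma$ are meromorphic, and so is $\wp(v)$. As $\wp\colon F\to\PP^1$ is finite, $v$ is meromorphic too.

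Cover $B$ by finitely many such balls $W_i$, with maps $u_i$ and degrees $d_i$, and let $m$ be a common multiple of the $d_i$. The differences $\frac{m}{d_i}u_i-\frac{m}{d_j}u_j$ are constant on general fibers. They descend to meromorphic, hence holomorphic, maps $W_i\cap W_j\to F$. This cocycle defines $P$.
\end{proof}

\begin{lemma}\label{lemma:principal-case}
Proposition~\ref{proposition:elliptic} holds if $f$ is generically principal.
\end{lemma}
\begin{proof}
Take $P$ and $m$ from Lemma~\ref{lemma:principal}, and put $c=c(P)\in H^2(B,\Lambda)$. Let $\Gamma\subset\Bim(X)$ be the subgroup of index at most $6$ that commutes with the action of $F$ on general fibers. It maps to $\Bim(P)$ with finite kernel. Every finite subgroup of $\Gamma$ is an extension of a subgroup of $\Bim(B)$ by a subgroup of $F$, so it has a bounded number of generators. By Lemma~\ref{lemma:kernel}, the images $G\subset\Bim(P)$ of finite subgroups of $\Gamma$ do not have abelian subgroups of bounded index.

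Let $g\in\Gamma$, and let $\phi,\psi\colon B'\to B$ be modifications with $\psi=\bar g\phi$. Then $g$ gives a meromorphic, hence holomorphic, isomorphism $\phi^*P\cong\psi^*P$. In particular, $G$ acts on the pull-back of $P$ to any regularization of $\bar G$. For an irreducible curve $R$ on a modification of $B$, the element $c\cdot R\in\Lambda$ does not change under strict transforms or under the action of $\Gamma$. Call $R$ \emph{charged} if $c\cdot R\neq0$. All charged curves appear on $B$ itself.

Suppose that $Z$ is a fiber of a birational morphism to a smooth surface, or of a $\PP^1$-bundle, and that $Z$ has no charged components. It has a neighborhood $O$ that retracts onto $Z$ and satisfies $H^1(O,\OOO)=0$. Principal $F$-bundles on $O$ are therefore determined by their Chern classes, and $P$ is trivial on $O$. So $P$ descends along every such morphism that contracts no charged curves. We now go through the possibilities for $B$.

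\emph{Suppose that $B$ is not ruled}, with minimal model $S$. If no charged curve is contracted by $B\to S$, then $P$ descends to $S$, and Lemma~\ref{lemma:bundle} gives a contradiction. Otherwise the images of the contracted charged curves form a finite invariant subset of $S$. Then we may assume that $\bar G$ is abelian and fixes a point of $S$. An abelian group has an invariant tangent direction at a fixed point, so $\bar G$ also fixes a point on any regularization. Thus $G$ is abelian by Lemma~\ref{lemma:restriction}(i), a contradiction.

\emph{Suppose that $B$ is rational.} By \cite[Theorem~4.2]{PS-Cremona}, a finite group acting on a smooth rational surface has a subgroup of universally bounded index with a fixed point. We may also assume that $\bar G$ is abelian, and get the same contradiction.

So $B$ has a ruling $B\to E$ over a curve of positive genus. If $\Gamma$ had finite image in $\Aut(E)$, then $\bar G$ would have a cyclic subgroup of bounded index. Its preimage in $G$ would be abelian, because $N$ is central. Hence $E$ is elliptic, and $\Gamma$ has no finite orbits on $E$. Let $d\in\Lambda$ be the value of $c$ on a fiber of the ruling.

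\emph{Suppose that $d\neq0$.} All but finitely many fibers contain exactly one charged curve $R$, and $c\cdot R=d$. The set of exceptions is invariant, hence empty. Thus $R$ always has multiplicity one, and all other components of fibers can be contracted. We obtain a $\PP^1$-bundle $B_1\to E$ to which $P$ descends. The elements of $\Gamma$ contract no curves on $B_1$, so they act by automorphisms, and we may assume that $\bar G$ is abelian.

By Atiyah's classification of bundles on $E$, one has $H^0(B_1,-2K_{B_1})\neq0$. The group $\bar G$ has an eigenvector in this space, so it preserves a member of $|-2K_{B_1}|$. The components of such members are bounded in number and lie in finitely many homology classes. Hence we may assume that $\bar G$ preserves a component that dominates $E$. Its normalization $Z$ has positive bounded genus, and there are finitely many possibilities for $c\cdot Z$. If $Z$ is elliptic, apply Lemma~\ref{lemma:restriction}(ii). Otherwise a subgroup of bounded index acts trivially on $Z$, and Lemma~\ref{lemma:restriction}(i) applies. This is again a contradiction.

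\emph{Therefore $d=0$.} The fibers that contain charged curves lie over a finite invariant subset of $E$, so there are none. Thus $P$ is the pull-back of a principal bundle $P_0\to E$. The surface $P_0$ is not algebraic, since $\ad(P)=\ad(X)\le2$. It has no rational curves, so the map $P\to P_0$ is $\Gamma$-equivariant. Let $X\dashrightarrow S_1\to P_0$ be the Stein factorization, and let $R$ be a general fiber of the first map, after resolving it. Then $S_1$ is not algebraic, and $R$ maps onto a fiber $\PP^1$ of $P\to P_0$ with degree at most $m^2$.

A finite subgroup of $\Gamma$ acting trivially on $S_1$ acts faithfully on a general $R$, with an orbit of length at most $12m^2$. If $R$ had positive genus, such subgroups would have bounded order, and $\Gamma$ would be Jordan by Theorem~\ref{theorem:surfaces} and Lemma~\ref{lemma:kernel}. So $R\cong\PP^1$, and we conclude by Proposition~\ref{proposition:conic}.
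\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:elliptic}]
Let $B^0\subset B$ be the locus over which $f$ is smooth. Consider the monodromy of $\pi_1(B^0)$ on $H_1(X_b,\ZZ)$.

Suppose first that the groups $N$ have unbounded order. Their subgroups of translations have index at most $6$ and give monodromy invariant elements of $H_1(X_b,\QQ/\ZZ)$. So there are infinitely many such elements, and the monodromy fixes a non-zero vector of $H_1(X_b,\ZZ)$. In a suitable basis it then changes the period $\tau$ by integers. Thus $e^{2\pi i\tau}$ is a bounded holomorphic function on $B^0$, hence a constant. It follows that $\tau$ is constant and the monodromy is trivial. So $f$ is generically principal, and Lemma~\ref{lemma:principal-case} applies.

Now suppose that the groups $N$ have bounded order. By Lemma~\ref{lemma:kernel} and Theorem~\ref{theorem:surfaces}, the image $\bar\Gamma$ of $\Bim(X)$ in $\Bim(B)$ is not Jordan, and $B$ is birational to $E\times\PP^1$. The image of $\bar\Gamma$ in $\Aut(E)$ is infinite, since $\PGL_2(\CC(E))$ is Jordan. The $j$-invariant of the fibers is a $\bar\Gamma$-invariant rational function. It is constant, for otherwise $\bar\Gamma$ would embed into the automorphism group of a curve over $\CC(j)$, which is Jordan. Hence the smooth fibers are isomorphic to one curve $F$, and the monodromy group is a cyclic subgroup of $\Aut(F,0)$. By Lemma~\ref{lemma:principal-case}, it remains to show that this subgroup is trivial.

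Assume that it has a generator $\sigma\neq1$. Let $\tilde B\to B$ be the corresponding cyclic cover, and let $\tilde X\to\tilde B$ be a smooth model of the pull-back of $X$. This fibration is generically principal. It is also equivariant, being the algebraic reduction of $\tilde X$. All elements of $\Bim(X)$ lift to $\tilde X$, and the lifts form a non-Jordan group $\tilde\Gamma$ that normalizes $\langle\sigma\rangle$. By Lemma~\ref{lemma:principal-case}, the threefold $\tilde X$ is bimeromorphic to a $\PP^1$-bundle over a torus $T$ with $\ad(T)=1$. The group $\tilde\Gamma$ acts on $T$ and on its algebraic reduction $E_2=T/E_1$.

The map $\tilde X\to T$ intertwines the action of $F$ on general fibers with translations, through an isogeny $F\to E_1$. So the linear part of $\sigma$ is non-trivial on $E_1$. On the other hand, $\tilde X\to E$ factors through $E_2$, so $\tilde\Gamma$ has infinite image in $\Aut(E_2)$. Thus $\sigma$ commutes with infinitely many translations of $E_2$, and its linear part on $E_2$ is trivial. The linear part of $\sigma$ on $T$ then fixes pointwise an elliptic curve that dominates $E_2$. This contradicts $\ad(T)=1$.
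\end{proof}

\section{Algebraic dimension one}\label{section:a1}

In this section and the next two, $X$ is a compact complex threefold with $\ad(X)=1$, and $\Gamma=\Bim(X)$. After a modification, the algebraic reduction is an equivariant fibration $f\colon X\to C$ over a smooth curve, and all meromorphic functions on $X$ come from $C$.

\begin{lemma}[{cf.\ \cite[\S12]{Ueno}}]\label{lemma:negative}
Let $X'\to X$ be a smooth modification, and let $\LLL$ be a line bundle on $X'$.
\begin{itemize}
\item[(i)] One has $h^0(X'_t,\LLL_t)\le1$ for all but finitely many $t\in C$.
\item[(ii)] On a smooth fiber one has $\LLL_t^2\le0$, and if $\LLL_t^2=0$, then $K_{X'_t}\cdot\LLL_t=0$.
\item[(iii)] The smooth fibers are all rational, or all ruled over elliptic curves, or all of class~\textup{VII}, or all of Kodaira dimension $0$.
\end{itemize}
\end{lemma}
\begin{proof}
If (i) fails, the direct image of $\LLL$ has rank at least $2$. After a twist by an ample line bundle on $C$, the ratio of two sections is then a meromorphic function that is not constant on fibers. This is impossible.

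If $\LLL_t^2>0$, then $h^0(\LLL_t^{n})+h^0(K_{X'_t}\otimes\LLL_t^{-n})\ge3$ for large $n$ by Riemann--Roch, contrary to~(i). So the restrictions of line bundles form a negative semi-definite lattice. It contains $K_{X'_t}$, which gives (ii).

The Enriques--Kodaira class is invariant under deformations \cite[\S VI.8]{BHPV}. By (i), the fibers have $\varkappa\le0$. If they were ruled over curves of genus at least $2$, then $f_*\Omega^1_{X/C}$ would generate a subsheaf of rank one in $\Omega^1_{X/C}$, and its reflexive hull would violate (i).
\end{proof}

The next lemma is a relative version of \cite[Proposition~3.5]{PS-surfaces}, and it uses the same idea. Note that it covers rational and ruled fibers, and that the surfaces $Y_t$ need not be minimal.

\begin{lemma}\label{lemma:model}
There exist a cofinite subset $U\subset C$ over which $f$ is smooth, a smooth fibration $Y\to U$, and a modification $X_U\to Y$ over $U$ with the following properties.
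\begin{itemize}
\item[(i)] The exceptional divisors of $X_U\to Y$ extend to divisors on $X$.
\item[(ii)] Every $g\in\Gamma$ induces an isomorphism $Y_V\to Y_{\bar g(V)}$ for some cofinite $V\subset U$.
\end{itemize}
\end{lemma}
\begin{proof}
We identify families that agree over a cofinite subset of $C$. Start with a smooth modification $X'\to X$, and repeat the following step. Call a surface $\mathcal E$ in the current family \emph{contractible} if it is the image of an irreducible compact surface of $X'$, and if over a cofinite set it is a smooth family of disjoint unions of $(-1)$-curves. If there is such a surface, blow it down to get another smooth family \cite{FN}. The process stops because $\bb_2$ of the fibers decreases.

We claim that two different contractible surfaces $\mathcal E_1$ and $\mathcal E_2$ are disjoint on general fibers. Let $\mathcal E_{i,t}$ consist of $k_i$ curves. If the surfaces meet on general fibers, then by irreducibility every component of $\mathcal E_{1,t}$ meets $\mathcal E_{2,t}$, and vice versa. So $\mathcal E_{1,t}\cdot\mathcal E_{2,t}\ge\max(k_1,k_2)$, whence
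\[
(\mathcal E_{1,t}+\mathcal E_{2,t})^2\ge0,\qquad K\cdot(\mathcal E_{1,t}+\mathcal E_{2,t})<0.
\]
The total transform of $\mathcal E_1+\mathcal E_2$ extends to a divisor on $X'$, so this contradicts Lemma~\ref{lemma:negative}(ii).

Thus any two possible steps commute. By induction on $\bb_2$, the final family $Y(X')$ does not depend on the choices made.

Let $X''\to X'$ be a further smooth modification. If it is not an isomorphism on general fibers, then one of its irreducible exceptional divisors contains a $(-1)$-curve of a general fiber. This divisor is contractible: the monodromy permutes the components of its fiber transitively, and they are disjoint by negative definiteness. Repeating this, we see that over a cofinite set $X''\to X'$ is a sequence of the above steps. Hence $Y(X'')=Y(X')$.

Put $Y=Y(X)$. Then (i) is clear, and (ii) follows by considering the two projections of a resolution of the graph of $g$.
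\end{proof}

\begin{corollary}\label{corollary:fiberwise}
For any countable collection of finite subgroups $G\subset\Gamma$, all the groups $N$ embed into $\Aut(Y_t)$ for every $t$ outside a countable set. In particular, the groups $N$ have abelian subgroups of bounded index, and all finite subgroups of $\Gamma$ have a bounded number of generators.
\end{corollary}
\begin{proof}
Each $N$ acts on $Y_V$ for a cofinite $V$, and it acts faithfully on each fiber there by linearization. If one of the two bounds failed for the groups $N$, it would fail for a sequence of them, contrary to Theorem~\ref{theorem:surfaces}. Finally, finite subgroups of $\Aut(C)$ have a bounded number of generators.
\end{proof}

Consequently, $\Gamma$ is Jordan if its image in $\Aut(C)$ is finite. For Hopf fibers we need one more observation.

\begin{lemma}\label{lemma:Hopf}
Suppose that the fibers $Y_t$ are Hopf surfaces. Then, after shrinking $U$, there is a non-empty divisor $D\subset Y$ which is the image of a divisor on $X$, is smooth over $U$, and is preserved by all the isomorphisms of Lemma~\ref{lemma:model}\textup{(ii)}. Its fibers are disjoint unions of elliptic curves.
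\end{lemma}
\begin{proof}
A primary Hopf surface has an anticanonical section with non-empty zero locus. In the standard coordinates \cite[\S6]{PS-surfaces} it is $xy\,\partial_x\wedge\partial_y$ or $y^{k+1}\partial_x\wedge\partial_y$ for a suitable $k$. Taking norms, we see that on every Hopf surface some system $|-nK|$ contains a non-zero divisor. One value of $n$ works for uncountably many $t$. The pull-back of $-nK_Y$ extends to a line bundle $\LLL$ on $X$, and $f_*\LLL$ has rank one by Lemma~\ref{lemma:negative}(i). So for all but finitely many $t$ the system $|-nK_{Y_t}|$ has a unique member, cut out by the zero divisor of $f^*f_*\LLL\to\LLL$. The supports of these members form $D$.
\end{proof}

\section{Rational base}\label{section:P1}

In this section we treat the case $C\cong\PP^1$, where Lemma~\ref{lemma:model} reduces the problem to topology. The use of fixed point data in the first half of the proof is in the spirit of \cite{Mundet}.

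\begin{proposition}\label{proposition:P1}
If $C\cong\PP^1$, then $\Gamma$ is Jordan.
\end{proposition}
\begin{proof}
Let $G\subset\Gamma$ be finite. We may assume that $\bar G$ is cyclic, generated by the image of some $g\in G$. The group $G$ acts biholomorphically on $Y_V$ for an invariant cofinite subset $V\subset U$. Put $\chi=\chit(Y_t)$ and $\beta=\beta(Y_t)$.

\emph{Suppose that $\chi\neq0$.} By Corollary~\ref{corollary:fiberwise}, the group $N$ has an abelian subgroup of index at most some constant $J$. Let $N_1$ be generated by the $J!$-th powers of all elements of $N$, and let $N_2$ consist of the $\chi$-th powers in $N_1$. Both groups are abelian and normal in $G$. They have bounded index in $N$, because the number of generators is bounded.

Let $Q$ be a Sylow subgroup of $N_2$. The corresponding Sylow subgroup of $N_1$ has an orbit on $Y_t$ of length dividing $\chi$, so $Q$ has a fixed point. The fixed locus of $Q$ in $Y_V$ is smooth and proper over $V$. Hence each of its components meets $Y_t$, and there are at most $\beta$ of them by Theorem~\ref{theorem:fixed}(i). Therefore at most $2\beta$ characters of $Q$ occur in the tangent spaces to the fibers at the fixed points. These characters have trivial common kernel, and $g$ permutes them. So $g^{(2\beta)!}$ centralizes $Q$. As this holds for every $Q$, the group $N_2$ and the element $g^{(2\beta)!}$ generate an abelian subgroup of bounded index.

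\emph{Suppose that $\chi=0$.} By Lemma~\ref{lemma:negative}(iii), the fibers $Y_t$ are polycyclic, or Hopf surfaces, or $\PP^1$-bundles over elliptic curves. Let $\gamma$ be an invariant circle around a fixed point of $\bar G$, so small that the punctured closed disc it bounds lies in $V$. The group $\bar G$ acts faithfully on $\gamma$. For a fiber bundle $W\to U$ independent of $G$, the restriction $W_\gamma$ is either a product or the mapping torus of the monodromy at a point of $C\setminus U$. Thus it has only finitely many possible diffeomorphism types.

If $Y_t$ is polycyclic, then $G$ acts faithfully on the polycyclic manifold $Y_\gamma$, and Theorem~\ref{theorem:aspherical} applies.

If $Y_t$ is a Hopf surface, take $D$ from Lemma~\ref{lemma:Hopf}, and let $W$ be the circle bundle of its normal bundle. Then $W_\gamma$ is a union of a bounded number of polycyclic manifolds. The stabilizer of a component acts on it faithfully by linearization, and Theorem~\ref{theorem:aspherical} applies again.

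Finally, let $Y_t$ be a $\PP^1$-bundle over an elliptic curve $A_t$, and let $Y\to A\to U$ be the relative Albanese map. Denote by $N_0$ the kernel of the action of $G$ on $A_V$. The group $G/N_0$ acts faithfully on the polycyclic manifold $A_\gamma$. So if $|N_0|\le60$, we are done by Theorem~\ref{theorem:aspherical} and Lemma~\ref{lemma:kernel}.

Otherwise, as in \S\ref{section:conic}, the fixed locus of the characteristic cyclic subgroup of $N_0$ consists of two disjoint sections $\Sigma_0$ and $\Sigma_\infty$ of $Y_V\to A_V$. They come from components of the fixed locus on a compact regularization, so their total transforms extend to $X$. Since $\Sigma_{0,t}^2+\Sigma_{\infty,t}^2=0$, both squares vanish by Lemma~\ref{lemma:negative}(ii).

This pair of sections does not depend on $G$. Indeed, sections of $Y_t\to A_t$ with square zero are numerically equivalent, hence disjoint or equal. A third one would give $Y_t\cong A_t\times\PP^1$ and $h^0(Y_t,\Sigma_{0,t})=2$, contrary to Lemma~\ref{lemma:negative}(i). So we can shrink $U$ once and for all, put $D=\Sigma_0\cup\Sigma_\infty$, and argue as for Hopf surfaces.
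\end{proof}

\section{Elliptic base}\label{section:E}

In this section we assume that $C$ is an elliptic curve and that the image of $\Gamma$ in $\Aut(C)$ is infinite. This image contains non-trivial translations arbitrarily close to the identity. Hence an invariant subset of $C$ has no isolated points.

In particular, every point of $C$ is moved into $U$ by some element of $\Gamma$. So every point is the center of a disc $\Delta$ such that $X_\Delta$ is bimeromorphic over $\Delta$ to a smooth fibration $Z\to\Delta$. We call such a fibration a \emph{local model}. We start with ruled fibers.

\begin{lemma}\label{lemma:E-ruled}
If the fibers are ruled over elliptic curves and $\Gamma$ is not Jordan, then $X$ is as in Theorem~\ref{theorem:main}\textup{(ii)}.
\end{lemma}
\begin{proof}
Each local model has a relative Albanese map onto a smooth family of elliptic curves. Bimeromorphic maps between local models induce bimeromorphic maps between these families, and the latter maps are isomorphisms. So the families glue to a compact surface $S\to C$, and we get a meromorphic map $X\dashrightarrow S$ with general fiber $\PP^1$. Since $\ad(S)\le\ad(X)=1$, Proposition~\ref{proposition:conic} applies.
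\end{proof}

\begin{lemma}\label{lemma:E-rational}
If the fibers are rational, then $\Gamma$ is Jordan.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma:kernel}, it suffices to bound $|N|$. Suppose that it is unbounded. By Corollary~\ref{corollary:fiberwise}, the group $\Aut(Y_t)$ has unbounded finite subgroups for $t$ outside a countable set. By Minkowski's theorem, the linear algebraic group of automorphisms acting trivially on $H^2(Y_t,\ZZ)$ then has positive dimension. Choose a connected one-dimensional subgroup in it. Every curve of negative self-intersection is invariant under this subgroup. So it is either fixed pointwise, or a component of one of the finitely many special members of the pencil of orbit closures. Thus $Y_t$ has finitely many negative curves. Since $K_{Y_t}^2\le0$ by Lemma~\ref{lemma:negative}(ii), we have $\bb_2(Y_t)\ge10$, and so the negative curves span $H^2(Y_t,\QQ)$.

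On the universal cover of $U$, the locus where a given class in $H^2(Y_t,\ZZ)$ is effective is analytic, so it is either everything or discrete. Hence, for $t$ outside a countable set, the monodromy preserves the monoid of effective classes. The classes of negative curves are the indecomposable elements of this monoid with negative square, so they are permuted. It follows that the monodromy group is finite. The sum of the orbit of an ample class is an invariant class with positive square. Let $h\in H^2(X_t,\ZZ)$ be its pull-back.

We claim that locally over $C$ the class $h$ is induced by a line bundle. This is clear over $U$, where $R^1f_*\OOO_X^*=R^2f_*\ZZ$. Near a point outside $U$, take a local model $Z\to\Delta$ and a common resolution $W$ of $Z$ and $X_\Delta$, with $\Delta$ small. For $t\neq0$, the group $H^2(W_t,\ZZ)$ is the direct sum of $H^2(Z_t,\ZZ)$ and the free abelian group on the exceptional curves, which are permuted by the local monodromy. So every invariant class is the sum of a class from $Z_t$ and the restriction of an exceptional divisor of $W\to Z$. Both are induced by line bundles on~$W$. Taking the reflexive hull of the direct image on $X_\Delta$ proves the claim.

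These local line bundles define a global section of $R^1f_*\OOO_X^*$. As $H^2(C,\OOO_C^*)=0$, it comes from a line bundle on $X$. Since $h^2>0$, this contradicts Lemma~\ref{lemma:negative}(ii).
\end{proof}

For non-ruled fibers we want local models whose fibers are all minimal. The difficulty is that minimality is not an open condition in class~VII. The next lemma controls this; compare the study of exceptional line bundles in \cite[\S1]{Dloussky} and \cite{DT}.

\begin{lemma}\label{lemma:Rado}
Let $Z\to\Delta$ be a smooth fibration over a disc whose fibers are of class~\textup{VII}. If some fiber is not minimal, then the set of $t$ for which $Z_t$ is minimal is discrete.
\end{lemma}
\begin{proof}
Recall that the intersection form on $H^2(Z_t,\RR)$ is negative definite, that $H^2(Z_t,\OOO)=0$, and that $H^1(Z_t,\OOO)\cong H^1(Z_t,\CC)\cong\CC$. Thus $\Pic^0(Z_t)$ consists of the restrictions of flat line bundles $\mathscr F_\lambda$ on $Z$, with $\lambda\in\CC^*$.

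Write the morphism $\sigma\colon Z_t\to S_t$ to the minimal model as a sequence of blow ups, and let $e_1,\dots,e_k$ be the total transforms of the exceptional curves. Let $\epsilon\in H^2(Z,\RR)$ be the class of a $(-1)$-curve in some fiber. Denote by $\Omega$ the set of $t$ for which one of the divisors $e_i$ has class $\epsilon$. This divisor is unique, and we call it $e(t)$. By stability of $(-1)$-curves \cite{Kodaira}, the blow downs extend to nearby fibers. So $\Omega$ is open, and $e(t)$ varies holomorphically. It suffices to show that $\Delta\setminus\Omega$ is discrete.

Choose a line bundle $\LLL$ on $Z$ with class $\epsilon$, and an integer $n>0$ that kills the torsion of $H^2(Z,\ZZ)$. The relation
\[
\OOO_{Z_t}(n\,e(t))\cong(\LLL^n\otimes\mathscr F_{\lambda(t)})|_{Z_t}
\]
defines a holomorphic function $\lambda\colon\Omega\to\CC^*$.

Suppose that points $t_j\in\Omega$ converge to $t\in\Delta$, and that $\lambda(t_j)$ converges in $\CC^*$. By semicontinuity, $n\epsilon$ is the class of an effective divisor on $Z_t$. So $\epsilon=\sigma^*D+\sum a_ie_i$, where $D$ is an effective $\QQ$-divisor on $S_t$, and $a_i=-\epsilon\cdot e_i\in\ZZ$. We have
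\[
-1=K_{Z_t}\cdot\epsilon=K_{S_t}\cdot D-\sum a_i,\qquad -1=\epsilon^2=D^2-\sum a_i^2.
\]
Since $K_{S_t}\cdot D\ge0$ and $D^2\le0$, this gives $\sum a_i\ge1\ge\sum a_i^2$. Hence one $a_i$ equals $1$, the others vanish, and $D^2=0$. Then the real class of $D$ is zero, and so $t\in\Omega$.

Therefore $\lambda+\lambda^{-1}$ tends to infinity at the boundary of $\Omega$ in $\Delta$. Define $\varphi\colon\Delta\to\PP^1$ by $\varphi=(\lambda+\lambda^{-1})^{-1}$ on $\Omega$, and $\varphi=0$ elsewhere. This map is continuous, and it is holomorphic outside $\varphi^{-1}(0)=\Delta\setminus\Omega$. By Rad\'o's theorem it is holomorphic. As $\Omega$ is not empty, $\varphi^{-1}(0)$ is discrete.
\end{proof}

\begin{corollary}\label{corollary:minimal}
If the fibers are not ruled, then near every point of $C$ there is a local model all of whose fibers are minimal.
\end{corollary}
\begin{proof}
By stability of $(-1)$-curves, we can make the central fiber of a local model minimal. If the Kodaira dimension is $0$, then $K^2=0$ on all fibers, so all of them are minimal.

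Suppose that the fibers are of class~VII. Let $\mu(t)$ be the second Betti number of the minimal model of $Z_t$, where $Z$ is a local model. A bimeromorphic map cannot contract a non-ruled fiber, so $\mu$ is well defined on $C$ and $\Gamma$-invariant. It is also upper semicontinuous. Hence the set $\Sigma$ where $\mu$ attains its maximum is closed and invariant.

If $\Sigma\neq C$, take a local model with minimal central fiber at a boundary point of $\Sigma$. Its minimal fibers are exactly those over $\Sigma$. By Lemma~\ref{lemma:Rado} the point is isolated in $\Sigma$, which is impossible. So $\mu$ is constant, and the assertion follows.
\end{proof}

Minimal surfaces of class VII with $\bb_2>0$ have $K^2=-\bb_2\neq0$. Their finite automorphism groups are detected by the following lemma.

\begin{lemma}\label{lemma:Lefschetz}
Let $S$ be a compact complex surface with $K_S^2\neq0$. Then every finite subgroup of $\Aut(S)$ acts faithfully on
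\[
\bigoplus_{q=0}^2\ \bigoplus_{m=0}^{2\beta(S)+2}H^q(S,K_S^{\otimes m}).
\]
\end{lemma}
\begin{proof}
Suppose that an automorphism $g$ of prime order acts trivially. Its fixed locus has $k\le\beta(S)$ components, each of dimension at most one. The holomorphic Lefschetz formula \cite[\S4]{AS} gives
\[
\ell(m):=\sum_q(-1)^q\operatorname{tr}\big(g\mid H^q(S,K_S^{\otimes m})\big)=\sum_{j=1}^k\zeta_j^m(a_jm+b_j),
\]
where the $\zeta_j$ are roots of unity, and $a_j,b_j$ do not depend on $m$. On the other hand,
\[
\chi(S,K_S^{\otimes m})=\chi(\OOO_S)+\tfrac12m(m-1)K_S^2.
\]
The difference of these two sequences satisfies a linear recurrence of order $2k+3$, and it vanishes for $0\le m\le2k+2$. So it vanishes for all $m\ge0$. This is absurd, since $\ell(m)$ grows at most linearly.
\end{proof}

\begin{lemma}\label{lemma:E-nonruled}
If the fibers are not ruled, then $\Gamma$ is Jordan.
\end{lemma}
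\begin{proof}
We use only local models with minimal fibers. If these fibers are K3 or Enriques surfaces, their automorphism groups have bounded finite subgroups \cite[\S8]{PS-surfaces}. Then $|N|$ is bounded by Corollary~\ref{corollary:fiberwise}, and Lemma~\ref{lemma:kernel} applies.

\emph{Suppose that the minimal fibers have $\chit=0$.} They contain no rational curves, so bimeromorphic maps between local models are isomorphisms. Hence the local models glue to a smooth fibration $Z\to C$ bimeromorphic to $X$, and $\Gamma=\Aut(Z)$. If the fibers are polycyclic, then so is $Z$, and we apply Theorem~\ref{theorem:aspherical}.

Otherwise the fibers are Hopf surfaces. Lemma~\ref{lemma:Hopf}, applied to $Z$, gives a $\Gamma$-invariant divisor $D\subset Z$. It is smooth over the whole of $C$, because the set of exceptions is finite and invariant. A subgroup of finite index in $\Gamma$ preserves a component of $D$. Its finite subgroups act faithfully on the normal circle bundle of this component, which is polycyclic. So Theorem~\ref{theorem:aspherical} applies again.

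\emph{It remains to consider fibers of class VII with $\bb_2>0$.} Let $Z$ and $Z'$ be local models over the same disc, and let $\phi\colon W\to Z$ and $\psi\colon W\to Z'$ be a common resolution. Write
\[
K_W=\phi^*K_Z+R=\psi^*K_{Z'}+R',
\]
where $R$ and $R'$ are the ramification divisors. We check that $R=R'$ by the usual argument for minimal models. The inequality $R'\ge R$ does not depend on the choice of $W$, so in proving it we may assume that $\phi$ is projective. The bundle $K_{Z'}$ has non-negative degree on all compact curves, so $R-R'$ is $\phi$-nef. Also, $\phi_*(R'-R)\ge0$. The negativity lemma \cite[Lemma~3.39]{KM} gives $R'\ge R$, and equality follows by symmetry.

Thus $\phi^*K_Z=\psi^*K_{Z'}$ as subsheaves of $K_W$. Since $\mathbf R\phi_*\OOO_W=\OOO_Z$, and likewise for $\psi$, the $q$-th direct images of $K_Z^{\otimes m}$ and $K_{Z'}^{\otimes m}$ on the disc are canonically isomorphic. Modulo torsion, they glue to a $\Gamma$-equivariant vector bundle $\mathscr V_{q,m}$ on $C$ with general fiber $H^q(Z_t,K_{Z_t}^{\otimes m})$. Let $\mathscr V$ be the sum of these bundles over $0\le q\le2$ and $0\le m\le2\beta(Z_t)+2$. We obtain a homomorphism
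\[
\Gamma\longrightarrow\Aut\big(\PP(\OOO_C\oplus\mathscr V)\big).
\]
An element of finite order in its kernel acts trivially on $C$ and on $\mathscr V$. It induces an automorphism of a general fiber $Z_t$, which is trivial by Lemma~\ref{lemma:Lefschetz}. Hence all finite subgroups of $\Gamma$ embed into the automorphism group of one projective variety. Such a group is Jordan by a theorem of S.\,Meng and D.-Q.\,Zhang \cite{MZ}.
\end{proof}

\begin{remark}\label{remark:Hopf}
Jordan constants of complex threefolds cannot be bounded in terms of the underlying smooth manifold. Here is a variant of the example from \cite{CPS14}. Let $L$ be a line bundle of degree $n>0$ on an elliptic curve $E$. Remove the zero section from $L\oplus L^{-1}$, and take the quotient by multiplication by $2$. For every $n$ the resulting threefold is diffeomorphic to $E\times S^3\times S^1$. The Heisenberg subgroup of order $n^3$ in the theta group of $L$ acts on it freely and holomorphically, and all abelian subgroups of this group have index at least $n$.
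\end{remark}

\section{Algebraic dimension zero}\label{section:a0}

In this section we consider threefolds without non-constant meromorphic functions, and complete the proof of Theorem~\ref{theorem:main}.

\begin{lemma}\label{lemma:a0-fibered}
Let $X$ be a compact complex threefold with $\ad(X)=0$ that has a dominant meromorphic map to a surface. Then $\Bim(X)$ is Jordan.
\end{lemma}
\begin{proof}
We may assume that the map is a fibration $X\to S$ over a smooth surface. Since $\ad(S)=0$, there are finitely many curves on $S$. So every irreducible curve through a general point of $X$ is a fiber, and the fibration is equivariant. If the fibers have genus at least $2$, then $|N|$ is bounded, and we use Theorem~\ref{theorem:surfaces} and Lemma~\ref{lemma:kernel}. Otherwise we use Propositions~\ref{proposition:conic} and~\ref{proposition:elliptic}, noting that the threefolds of Theorem~\ref{theorem:main}(ii) have positive algebraic dimension.
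\end{proof}

\begin{lemma}\label{lemma:a0-divisor}
Let $X$ be a compact complex threefold with $\ad(X)=0$ that contains a non-ruled irreducible surface $D$. Then $\Bim(X)$ is Jordan.
\end{lemma}
\begin{proof}
We may assume that $D$ is smooth. Since $\ad(X)=0$, there are finitely many irreducible surfaces in $X$ by \cite{FF}, and $\Bim(X)$ permutes the non-ruled ones. Let $\Gamma$ be the stabilizer of $D$. It has finite index, and it acts by automorphisms on the minimal model $S$ of $D$.

Let $L$ be the reflexive hull of the direct image on $S$ of the normal bundle of $D$. For a finite subgroup $G\subset\Gamma$, the same construction on a regularization gives a line bundle on $S$ with a faithful action of $G$. If $\chit(S)\neq0$, we are done by Lemma~\ref{lemma:bundle}(i). So assume that $\chit(S)=0$; then $S$ has no rational curves. We will find one line bundle that serves all $G$.

The differential of $g\in\Gamma$ gives a meromorphic isomorphism $L\dashrightarrow\bar g^*L$. Let $\delta_g(R)$ be its order along an irreducible curve $R\subset S$. Then
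\begin{equation}\label{eq:cocycle}
\delta_{hg}(R)=\delta_g(R)+\delta_h(\bar gR).
\end{equation}
Identify curves on $S$ with their strict transforms on $D$. Let $\mathcal C$ be the finite set of those that lie on a surface of $X$ other than $D$.

We claim that $\delta_g(R)=0$ if neither $R$ nor $\bar gR$ is in $\mathcal C$. Let $\phi\colon W\to X$ be a sequence of blow ups with smooth centers such that $\psi=g\phi$ is holomorphic. Let $\Xi$ be the image under $\psi$ of the exceptional locus of $\phi$. This analytic set does not contain $D$. Take a general point $x\in R$, and put $y=\bar g(x)$. Near $y$ the set $\Xi$ is contained in $\bar gR$, because $\bar gR\notin\mathcal C$. If $g$ were not holomorphic at $x$, then $\psi(\phi^{-1}(x))\subset\Xi$ would contain a rational curve through~$y$. So $\bar gR$ would be rational, which is impossible. The same argument applies to $g^{-1}$. Thus $g$ is a local isomorphism at $x$, and the claim follows.

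Replacing $\Gamma$ by a subgroup of finite index, we may assume that each curve of $\mathcal C$ is either invariant or has infinite orbit. For any curve $R$ with infinite orbit, put $n_R=\delta_h(R)$, where $h$ is chosen so that $\bar hR\notin\mathcal C$. By the claim and \eqref{eq:cocycle}, this number does not depend on $h$, it vanishes if $R\notin\mathcal C$, and
\[
\delta_g(R)=n_R-n_{\bar gR}\quad\text{for all }g\in\Gamma.
\]
For an invariant curve $R$, the map $g\mapsto\delta_g(R)$ is a homomorphism to $\ZZ$, so it vanishes on finite subgroups. All other finite orbits are disjoint from $\mathcal C$, and $\delta_g$ vanishes on them.

Hence every finite subgroup of $\Gamma$ acts holomorphically on the line bundle $L\otimes\OOO_S(\sum n_RR)$. The action is faithful by linearization, and Lemma~\ref{lemma:bundle} completes the proof.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
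The threefolds in (i) have non-Jordan groups by Theorem~\ref{theorem:projective}. For those in (ii) we use \cite[Theorem~1.10]{Zarhin19}: if a complex torus $T$ surjects onto an abelian variety of positive dimension, and $L\in\Pic^0(T)$, then $\Bim(\PP(\OOO_T\oplus L))$ is not Jordan.

Conversely, suppose that $\Bim(X)$ is not Jordan. By Lemmas~\ref{lemma:a0-fibered} and~\ref{lemma:a0-divisor}, we have $\ad(X)>0$.

If $\ad(X)=3$, then $X$ is bimeromorphic to a projective threefold, and Theorem~\ref{theorem:projective} gives~(i). If $\ad(X)=2$, then the general fiber of the algebraic reduction is an elliptic curve \cite[\S12]{Ueno}, and Proposition~\ref{proposition:elliptic} gives (ii).

Finally, let $\ad(X)=1$. By Corollary~\ref{corollary:fiberwise} and Proposition~\ref{proposition:P1}, the base $C$ of the algebraic reduction is elliptic, and $\Bim(X)$ has infinite image in $\Aut(C)$. By Lemmas~\ref{lemma:negative}(iii), \ref{lemma:E-rational}, and~\ref{lemma:E-nonruled}, the smooth fibers are ruled over elliptic curves. Now Lemma~\ref{lemma:E-ruled} gives (ii).
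\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.\,F.~Atiyah, I.\,M.~Singer. The index of elliptic operators III. \emph{Ann. of Math.} 87 (1968), 546--604.

\bibitem{BZ} T.~Bandman, Yu.~Zarhin. Automorphism groups of $\PP^1$-bundles over a non-uniruled base. arXiv:2103.07015.

\bibitem{BHPV} W.~Barth, K.~Hulek, C.~Peters, A.~Van de Ven. \emph{Compact complex surfaces}. 2nd ed., Springer, 2004.

\bibitem{Bredon} G.~Bredon. \emph{Introduction to compact transformation groups}. Academic Press, 1972.

\bibitem{CPS14} B.~Csik\'os, L.~Pyber, E.~Szab\'o. Diffeomorphism groups of compact 4-manifolds are not always Jordan. arXiv:1411.7524.

\bibitem{CPS22} B.~Csik\'os, L.~Pyber, E.~Szab\'o. Finite subgroups of the homeomorphism group of a compact topological manifold are almost nilpotent. arXiv:2204.13375.

\bibitem{Daura} J.~Daura Serrano. Actions of large finite groups on aspherical manifolds. arXiv:2407.13602.

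\bibitem{Dloussky} G.~Dloussky. On surfaces of class $\mathrm{VII}_0^+$ with numerically anticanonical divisor. arXiv:math/0406387.

\bibitem{DT} G.~Dloussky, A.~Teleman. Infinite bubbling in non-K\"ahlerian geometry. arXiv:1012.5247.

\bibitem{FF} G.~Fischer, O.~Forster. Ein Endlichkeitssatz f\"ur Hyperfl\"achen auf kompakten komplexen R\"aumen. \emph{J. Reine Angew. Math.} 306 (1979), 88--93.

\bibitem{FN} A.~Fujiki, S.~Nakano. Supplement to ``On the inverse of monoidal transformation''. \emph{Publ. Res. Inst. Math. Sci.} 7 (1971/72), 637--644.

\bibitem{Golota} A.~Golota. Jordan property for groups of bimeromorphic automorphisms of compact K\"ahler threefolds. arXiv:2112.02673.

\bibitem{Hironaka} H.~Hironaka. Flattening theorem in complex-analytic geometry. \emph{Amer. J. Math.} 97 (1975), 503--547.

\bibitem{Kodaira} K.~Kodaira. On stability of compact submanifolds of complex manifolds. \emph{Amer. J. Math.} 85 (1963), 79--94.

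\bibitem{KM} J.~Koll\'ar, S.~Mori. \emph{Birational geometry of algebraic varieties}. Cambridge Univ. Press, 1998.

\bibitem{LR} K.\,B.~Lee, F.~Raymond. \emph{Seifert fiberings}. Math. Surveys Monogr. 166, Amer. Math. Soc., 2010.

\bibitem{Loginov} K.~Loginov. Jordan property for groups of bimeromorphic self-maps of complex manifolds with large Kodaira dimension. \emph{Math. Z.} (2025).

\bibitem{LMZ} Y.~Luo, S.~Meng, D.-Q.~Zhang. Jordan property for automorphism groups of compact varieties. \emph{EMS Surv. Math. Sci.} (2025), arXiv:2502.16956.

\bibitem{MZ} S.~Meng, D.-Q.~Zhang. Jordan property for non-linear algebraic groups and projective varieties. \emph{Amer. J. Math.} 140 (2018), 1133--1145.

\bibitem{Mundet} I.~Mundet i Riera. Jordan property for homeomorphism groups and almost fixed point property. arXiv:2210.07081.

\bibitem{Popov} V.\,L.~Popov. On the Makar-Limanov, Derksen invariants, and finite automorphism groups of algebraic varieties. \emph{CRM Proc. Lecture Notes} 54 (2011), 289--311.

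\bibitem{PS-Cremona} Yu.~Prokhorov, C.~Shramov. Jordan property for Cremona groups. \emph{Amer. J. Math.} 138 (2016), 403--418.

\bibitem{PS-3folds} Yu.~Prokhorov, C.~Shramov. Finite groups of birational selfmaps of threefolds. \emph{Math. Res. Lett.} 25 (2018), 957--972.

\bibitem{PS-bounded} Yu.~Prokhorov, C.~Shramov. Bounded automorphism groups of compact complex surfaces. arXiv:1909.12013.

\bibitem{PS-uniruled} Yu.~Prokhorov, C.~Shramov. Finite groups of bimeromorphic selfmaps of uniruled K\"ahler threefolds. \emph{Izv. Ross. Akad. Nauk Ser. Mat.} 84 (2020), no.~5, 169--196.

\bibitem{PS-surfaces} Yu.~Prokhorov, C.~Shramov. Automorphism groups of compact complex surfaces. \emph{Int. Math. Res. Not.} 2021, no.~14, 10490--10520.

\bibitem{PS-nonuniruled} Yu.~Prokhorov, C.~Shramov. Finite groups of bimeromorphic selfmaps of non-uniruled K\"ahler threefolds. arXiv:2110.05825.

\bibitem{Shramov} C.~Shramov. Fiberwise bimeromorphic maps of conic bundles. arXiv:1908.00750.

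\bibitem{Ueno} K.~Ueno. \emph{Classification theory of algebraic varieties and compact complex spaces}. Lecture Notes in Math. 439, Springer, 1975.

\bibitem{Wehrfritz} B.\,A.\,F.~Wehrfritz. Two remarks on polycyclic groups. \emph{Bull. London Math. Soc.} 26 (1994), 543--548.

\bibitem{Zarhin14} Yu.~Zarhin. Theta groups and products of abelian and rational varieties. \emph{Proc. Edinb. Math. Soc.} 57 (2014), 299--304.

\bibitem{Zarhin19} Yu.~Zarhin. Complex tori, theta groups and their Jordan properties. arXiv:1902.06184.

\end{thebibliography}

\end{document}
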